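\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\hat h}
\newcommand{\D}{\mathrm D}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ess}{ess}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\numberwithin{equation}{section}

\title[The optimal distance from a curve to translated subgroups]{The optimal distance from a curve to a union of translated subgroups of codimension at least $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

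\begin{document}

\begin{abstract}
Let $C$ be a transverse curve in a power $E^g$ of an elliptic curve, and let $\Gamma$ be a subgroup of finite rank. By work of Viada and Galateau, for some $\eps>0$ only finitely many points of $C$ lie within distance $\eps$ of the codimension $2$ subgroups translated by $\Gamma$. We determine how large $\eps$ can be.

For $E$ without C.M. and $g\ge3$ one can take $\eps^2=c(g)h(E)(\deg C)^{1-g}$, for every $\Gamma$. This is optimal in both $\deg C$ and $E$. In an arbitrary abelian variety $A$ and for any codimension $r\ge2$ one can take $\eps^{2(r-1)}=c(g)\deg A/(\deg C)^{g-r+1}$, and the exponent of $\deg C$ is optimal for all $g$ and $r$. We also find the best constant in the underlying height inequality, and the order of $\eps$ for weak-transverse curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge2$ over $\Qb$. Fix a symmetric ample line bundle $L$. It defines degrees, with $\deg A=(L^g)$, and a semi-norm $\|x\|=\hh_L(x)^{1/2}$. An irreducible curve $C\subset A$ over $\Qb$ is
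\begin{itemize}
\item \emph{transverse} if it lies in no translate of a proper algebraic subgroup,
\item \emph{weak-transverse} if it lies in no proper algebraic subgroup.
\end{itemize}
For a subgroup $\Gamma\subset A(\Qb)$ of finite rank put $\Gamma_\eps=\Gamma+\{\xi:\|\xi\|\le\eps\}$ and
$$S_r(C,\Gamma_\eps)=C(\Qb)\cap\bigcup_{\mathrm{cod}\,B\ge r}(B+\Gamma_\eps),$$
where $B$ runs over abelian subvarieties. We study the \emph{radius}
$$\eps_r(C,\Gamma)=\sup\{\eps\ge0: S_r(C,\Gamma_\eps)\text{ is finite}\}.$$
On a power $E^g$ of an elliptic curve, $L$ is always the product principal polarization. We write $h(E)=\max(1,h(j_E))$.

Intersections of this kind were introduced for tori by Bombieri, Masser and Zannier \cite{BMZ}. The main theorem of Viada \cite{V} says that in $E^g$ one has $\eps_2(C,\Gamma)>0$ for $C$ transverse, and $\eps_2(C,0)>0$ for $C$ weak-transverse. It assumes a Bogomolov type bound, which Galateau \cite{Ga} proved. The method extends to other abelian varieties satisfying such a bound \cite{V2}. The resulting $\eps$ is computed from a bound for the height of $S_2$. It therefore depends on the height of $C$. If $\Gamma$ has positive rank, it also depends on $\Gamma$ and is ineffective.

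For $\eps=0$, Habegger and Pila \cite{HP} proved finiteness in every abelian variety, and the preprint \cite{Op} treats subvarieties of any dimension. For $r=g$ the positivity of the radius is due to Poonen \cite{Po} and Zhang \cite{Z4}. In that case Ge \cite{Ge} gives a uniform radius, independent of $\Gamma$, whose dependence on $\deg C$ is not explicit. Explicit bounds for $r=g$ and $\Gamma=0$ are in \cite{DP,Ga,W2}. Our concern is the range $r<g$, where infinitely many subgroups can occur.

\begin{thm}\label{main}
There is an effective $c(g)>0$, depending only on $g$, with the following property. If $C\subset A$ is transverse, $\Gamma$ has finite rank and $2\le r\le g$, then
$$\eps_r(C,\Gamma)^2\ge c(g)\left(\frac{\deg A}{(\deg C)^{g-r+1}}\right)^{\frac1{r-1}}.$$
\end{thm}

The bound involves neither $\Gamma$, nor the height of $C$, nor a field of definition. For $A=E^g$ and $r=2$, the setting of \cite{V}, the radius even grows with $E$.

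\begin{thm}\label{ell}
Let $E$ have no C.M. and let $g\ge3$. If $C\subset E^g$ is transverse and $\Gamma$ has finite rank, then
$$\eps_2(C,\Gamma)^2\ge c(g)\,\frac{h(E)}{(\deg C)^{g-1}},$$
with an effective $c(g)>0$.
\end{thm}

Both theorems are sharp.

\begin{thm}\label{opt}
Let $2\le r\le g$. There is $c'(g)$ such that, for every elliptic curve $E$ and every $D\ge c'(g)$, some transverse curve $C\subset E^g$ of degree at most $D$ satisfies
$$\eps_r(C,0)^2\le c'(g)\,h(E)\,D^{-\frac{g-r+1}{r-1}}.$$
Moreover, Theorem \ref{ell} is false for $g=2$.
\end{thm}

So, for $E$ without C.M., $g\ge3$ and $D\ge c'(g)$, we have
$$\inf_{\deg C\le D,\ \Gamma}\ \eps_2(C,\Gamma)^2\ \asymp\ h(E)\,D^{1-g},$$
where $C$ is transverse and the constants depend only on $g$.

The proofs begin with the points of large height. Let $\dist_r(x,\Gamma)$ be the infimum of $\|x-b-\gamma\|$ for $\gamma\in\Gamma$ and $b$ in a subgroup of codimension at least $r$. For $C$ transverse, write $c_1(L)=\frac i2\sum\lambda_j\,\omega_j\wedge\ov\omega_j$, where the invariant differentials $\omega_j$ are orthonormal for $\frac i2\int_C\omega\wedge\ov{\omega'}$ and $0<\lambda_1\le\dots\le\lambda_g$. Then $\sum\lambda_j=\deg C$. Height bounds for the sets $S_2$ go back to R\'emond and Viada \cite{RV,Re}. We give them with the best constant.

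\begin{thm}\label{cone}
Let $C\subset A$ be transverse, let $\Gamma$ have finite rank and let $2\le r\le g$. Then
$$\liminf_{x\in C,\ \|x\|\to\infty}\frac{\dist_r(x,\Gamma)^2}{\|x\|^2}\ge\frac{\lambda_1+\dots+\lambda_{r-1}}{\deg C}.$$
Equality holds if $A=E^g$ and $\Gamma\supset(\mathrm{End}(E)y)^g$ for a non-torsion point $y\in E$.
\end{thm}

For a curve in its Jacobian the constant is $(r-1)/g$.

Up to isogeny, a weak-transverse curve in a power of $E$ is of the form $C\times p$, where $C$ is transverse and the coordinates of $p\in E^s$ are independent over $\mathrm{End}(E)$; see \cite[\S5]{V}. Put $\K=\mathrm{End}(E)\otimes\R$. Let $\delta(p)>0$ be the minimum of $\|\sum w_ip_i\|$ over unit vectors $w\in\K^s$.

\begin{thm}\label{weak}
Let $C\subset E^g$ be transverse, $g\ge2$. There are effective $c_1,c_2>0$, depending only on $E$ and $C$, such that for all $s\ge1$ and all $p$ as above
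$$c_1\min(1,\delta(p))\le\eps_2(C\times p,0)\le c_2\min(1,\delta(p)).$$
\end{thm}

We describe the method and its sources. Theorem \ref{cone} comes from applying the inequalities of Mumford \cite{Mu} and Vojta \cite{Vo} to the conjugates of one point. Viada then approximates subgroups by means of Dirichlet's theorem. We pass instead to a limit of subgroups, which is a real class on $A$; real classes play a similar role in \cite{DM}. It remains to bound the height of $C$ for such a class from below. This takes three steps.
\begin{itemize}
\item[(I)] We bound the slopes of the conormal bundle of $C$. For this we filter sections by their order along $C$, as in the algebraicity criteria of \cite{Bo}.
\item[(II)] A subbundle of the conormal bundle gives a test function of small energy. We insert it in the arithmetic Hodge index theorem on $C\times C$. The difference map is used as in \cite{U}, and the Hodge index theorem as in \cite{Z3,W1}.
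\item[(III)] For Theorem \ref{ell} we build better test functions at the places where $E$ degenerates. The basic identity is a local form of B\'ezout's theorem, related to the determinant inequality of D.~Serre \cite{Se}.
\end{itemize}

\section{Preliminaries}

From now on $C$ is transverse and $X$ is its normalization, which has genus at least $2$. We denote a point of $X$ and its image in $A$ by the same letter. The constants in $\ll$, $\gg$, $\asymp$ are effective and depend only on $g$.

\subsection{Real classes and their eigenvalues}
A \emph{class} is an element $N$ of $\mathrm{NS}(A)\otimes\R$, represented by symmetric line bundles. It gives a quadratic form $\hh_N$ on $V=A(\Qb)\otimes\R$. We write $N\le N'$ if $N'-N$ is nef; then $\hh_N\le\hh_{N'}$.

A surjective homomorphism from a polarized abelian variety induces a rational \emph{quotient polarization} on its target. Its pull-back agrees with the given polarization on the orthogonal complement of the kernel. Its hermitian form and its height are the squares of the quotient norms.

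Let $L_0$ be the quotient of the theta polarization $\Theta$ under $\mathrm{Jac}(X)\to A$. The \emph{eigenvalues} $\nu_j$ of $N$ are those of its hermitian form with respect to that of $L_0$. They are the eigenvalues of $\phi_{L_0}^{-1}\phi_N\in\mathrm{End}(A)\otimes\R$, so they do not depend on a complex embedding. For each embedding there is a basis $\omega_j$ of $\Omega=H^0(A,\Omega^1)$ over $\C$, orthonormal on $X$, with
\begin{equation}\label{form}
c_1(N)=\frac i2\sum\nu_j\,\omega_j\wedge\ov\omega_j .
\end{equation}
Hence $\tr N=\sum\nu_j$ is the degree of $N$ on $X$. The eigenvalues of $L$ are the $\lambda_j$, and
\begin{equation}\label{det}
\lambda_1\cdots\lambda_g=(L^g)/(L_0^g).
\end{equation}
A \emph{projector of rank $s$} is a class with eigenvalues $1$ ($s$ times) and $0$. The spectral projectors of $N$ are real polynomials in $\phi_{L_0}^{-1}\phi_N$. They are thus Rosati symmetric, and so they are classes.

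\subsection{Subgroups}\label{sub}
For an abelian subvariety $B$, let $L_B$ be the pull-back to $A$ of the quotient of $L$ on $A/B$. Then $0\le L_B\le L$ and $\hh_{L_B}(x)=\inf_{b\in B}\|x-b\|^2$.

The class $L_B$ has $\mathrm{cod}\,B$ non-zero eigenvalues $\nu_1\le\nu_2\le\cdots$. Their inverses are the eigenvalues of the dual form of $L$ restricted to $H^0(A/B,\Omega^1)\subset\Omega$. The min-max principle gives
\begin{equation}\label{inter}
\nu_j\ge\lambda_j\qquad(1\le j\le\mathrm{cod}\,B).
\end{equation}

Suppose $A=E^g$. A row vector $u\in\K^g$ defines a class $L_u$ with $\hh_{L_u}(x)=\|u(x)\|^2$. The hermitian form $\deg u=\tr L_u$ has eigenvalues $\lambda_j$. For integral $u$ it is the degree of $u:X\to E$. The projectors are the sums $\sum L_{u_i}$ with $u_i$ orthonormal for $\deg$. Abelian subvarieties $B$ of codimension $r$ correspond to the rational subspaces of dimension $r$ of $\K^g$, which are dense in the Grassmannian. We have $L_B=\sum L_{u_i}$ for any basis of the subspace that is orthonormal for the standard form.

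\subsection{Arithmetic intersections}
We use the adelic line bundles of \cite{Z2} over a sufficiently large totally imaginary number field $K$. Absolute values extend the usual ones on $\Q$. Intersection numbers are divided by $[K:\Q]$, and $n_v=[K_v:\Q_v]/[K:\Q]$.

For $N$ nef and $\gamma\in A(\Qb)$, let $\ov N_\gamma$ be the pull-back of $N$, with its canonical metrics, under $X\to A$, $x\mapsto x-\gamma$. Pull-backs of canonically metrized nef classes are nef, and nef bundles have non-negative intersection numbers. We need two theorems.

\smallskip
\emph{Zhang's inequality} \cite[Theorem 1.10]{Z2}. Let $N$ be rational and ample, and let $\ess(\ov N_\gamma)$ be the infimum of the $t$ such that $\hh_N(x-\gamma)\le t$ for infinitely many $x\in X$. Then
\begin{equation}\label{zh}
\tr N\cdot\ess(\ov N_\gamma)\le\ov N_\gamma^2\le2\tr N\cdot\ess(\ov N_\gamma).
\end{equation}

\emph{The Hodge index theorem} \cite[Theorem 1.3]{YZ}. Let $\ov{\mathcal M}$ be integrable. On a smooth projective curve, $\deg\mathcal M=0$ implies $\ov{\mathcal M}^2\le0$. On a smooth projective surface, if $\ov G$ is nef, $G$ is big and $\mathcal M\cdot G=0$, then $\ov{\mathcal M}^2\cdot\ov G\le0$.
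\smallskip

For $N$ nef define
$$e(N)=\inf_{\gamma\in A(\Qb)}\ov N_\gamma^2 .$$
If $x_n\in X$ are distinct points of bounded height and $\gamma\in V$, then
\begin{equation}\label{zhreal}
e(N)\le2\tr N\cdot\liminf_n\hh_N(x_n-\gamma).
\end{equation}
Indeed, for $\gamma\in A(\Qb)$ apply \eqref{zh} to rational ample classes tending to $N$. Their heights converge uniformly on the sequence. Then use the density of $A(\Qb)$ in $V$.

\section{Estimates for the Height: the Proof of Theorem \ref{cone}}\label{height}

Fix $o\in X$ and a Weil height $h\ge1$ on $X$ for the divisor $o$. Choose $K$ so that $A$, its endomorphisms, $L$, $X$, $o$ and $h$ are defined over $K$, and so that $\Gamma$ maps into $V_K=A(K)\otimes\R$. Let $x^\natural\in V_K$ be the average of the $K$-conjugates of $x$. Every $\hh_N$ is Galois invariant. So for $N$ nef and $\gamma\in V_K$,
\begin{equation}\label{pyth}
\hh_N(x-\gamma)\ge\hh_N(x-x^\natural)=\hh_N(x)-\hh_N(x^\natural).
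\end{equation}

\begin{lem}\label{trace}
For $\eta>0$ there is an effective constant $c$, independent of $K$, such that
$\hh_{L_0}(x^\natural)\le(1+\eta)h(x)+c$
for all but finitely many $x\in X(\Qb)$.
\end{lem}

\begin{proof}
Let $z=[x-o]\in\mathrm{Jac}(X)$. We have $\hh_{L_0}(x^\natural-o)\le\hh_\Theta(z^\natural)$ and $\eta$ is arbitrary, so it suffices to bound $\hh_\Theta(z^\natural)$. Let $\nu=[K(x):K]$, and let $\langle\, ,\rangle$ be the bilinear form with $\langle z,z\rangle=\hh_\Theta(z)$.

Mumford's inequality \cite{Mu} says that $2\langle z',z''\rangle\le h(x')+h(x'')+O(1)$ for distinct $x',x''\in X$. Averaging over pairs of conjugates gives
$$\hh_\Theta(z^\natural)\le h(x)+\hh_\Theta(z)/\nu+O(1).$$
Also $\hh_\Theta(z)=O(h(x))$. These constants are effective and independent of $K$. This proves the lemma for $\nu\ge\nu_0(\eta)$.

Let $\nu<\nu_0$. Take a regular model of $X$ over the integers of $K$, with dualizing sheaf $\omega$, and let $H_x$ be the horizontal divisor of $x$. Vojta's theorem \cite[Theorem 0.1]{Vo} states that, for points of bounded degree,
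$$h_\omega(x)\le\frac{H_x\cdot(H_x+\omega)}{[K(x):\Q]}+\eta h(x)+O(1),$$
with unnormalized Arakelov intersections. That is, $H_x^2/[K(x):\Q]\ge-\eta h(x)-O(1)$. The Faltings--Hriljac formula \cite{Fa} gives
$$(H_x-\nu H_o)^2=-2[K:\Q]\,\nu^2\,\hh_\Theta(z^\natural)+O(1),$$
because the vertical correction is bounded for bounded $\nu$. Therefore
$$H_x^2/[K(x):\Q]=2\nu\bigl(h(x)-\hh_\Theta(z^\natural)\bigr)+O(1),$$
and $\hh_\Theta(z^\natural)\le(1+\eta/2)h(x)+O(1)$. By Northcott's theorem the last constant is at most $\eta h(x)/2$, with finitely many exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
We have $\hh_N(x)=\tr N\cdot h(x)+O(h(x)^{1/2})$, uniformly for $0\le N\le L$. If $\nu_{\max}$ is the largest eigenvalue of $L_B$, then $L_B\le\nu_{\max}L_0$. By \eqref{inter}, $\tr L_B-\nu_{\max}\ge\lambda_1+\dots+\lambda_{r-1}$ when $\mathrm{cod}\,B\ge r$. So \eqref{pyth} and Lemma \ref{trace} give, for every $\eta>0$ and all but finitely many $x$,
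\begin{equation}\label{big}
\dist_r(x,\Gamma)^2\ge(\lambda_1+\dots+\lambda_{r-1}-\eta)\,h(x)-c .
\end{equation}
Here $c$ is effective and independent of $\Gamma$. Since $\|x\|^2\sim\deg C\cdot h(x)$, the inequality of the theorem follows.

For the equality, use \S\ref{sub} to choose $B'\subset E^g$ of codimension $r-1$ with $\tr L_{B'}\le\lambda_1+\dots+\lambda_{r-1}+\eta$. Choose $B\subset B'$ of codimension $r$. Then $L_B-L_{B'}$ is a multiple of $L_u$, for an integral $u$ which is non-zero on $B'$. The hypothesis on $\Gamma$ provides $\gamma\in\Gamma\cap B'$ with $u(\gamma)$ non-torsion. Choose $x_n\in C$ with $u(x_n)=nu(\gamma)$. Then $\|x_n\|\to\infty$ and
$$\hh_{L_B}(x_n-n\gamma)=\hh_{L_{B'}}(x_n)\sim\tr L_{B'}\cdot h(x_n).\qedhere$$
\end{proof}

\section{The Proof of Theorems \ref{main} and \ref{ell}}

We state three propositions and deduce the two theorems from them. The propositions are proved in the next three sections.

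The conormal bundle $\mathcal N=\ker(\Omega\otimes\cO_X\to\Omega^1_X)$ has rank $g-1$. Let $-m_1\ge\dots\ge-m_{g-1}$ be its Harder--Narasimhan slopes, repeated according to rank. As $\mathcal N$ lies in a trivial bundle, $m_i\ge0$.

\begin{propA}
We have $(L_0^g)\prod_{i=1}^{g-1}(1+m_i)\ll1$.
\end{propA}

\begin{propB}
A projector $P$ of rank $s\ge2$ satisfies $e(P)\gg(1+m_{g-s+1})^{-1}$.
\end{propB}

\begin{propC}
Let $A=E^g$, with $E$ without C.M. and $g\ge3$. A projector $P$ of rank $2$ satisfies $e(P)\gg h(E)/(\lambda_1\cdots\lambda_g)$.
\end{propC}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ell}]
Suppose that $S_r(C,\Gamma_\eps)$ contains infinitely many distinct points $x_n$. By Theorem \ref{cone} their height is bounded. By \eqref{pyth} there are $B_n$ of codimension at least $r$ with $\hh_{L_{B_n}}(x_n-x_n^\natural)\le\eps^2$.

The $x_n^\natural$ are bounded in the finite dimensional space $V_K$, and $0\le L_{B_n}\le L$. After passing to a subsequence, $x_n^\natural\to\gamma$ and $L_{B_n}\to N$. Then
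$$\limsup_n\hh_N(x_n-\gamma)\le\eps^2 .$$
Let $2\le s\le r$. By \eqref{inter}, at least $s$ eigenvalues of $N$ are $\ge\lambda_{r-s+1}$. So $N\ge\lambda_{r-s+1}P_s$ for a projector $P_s$ of rank at least $s$. By \eqref{zhreal} and Proposition B,
\begin{equation}\label{key}
\eps^2\gg\lambda_{r-s+1}\,e(P_s)\gg\frac{\lambda_{r-s+1}}{1+m_{g-s+1}} .
\end{equation}
Multiply these $r-1$ inequalities. Proposition A and \eqref{det} give
$$\eps^{2(r-1)}\gg\lambda_1\cdots\lambda_{r-1}\,(L_0^g)=\frac{(L^g)}{\lambda_r\cdots\lambda_g}\ge\frac{\deg A}{(\deg C)^{g-r+1}} .$$
This is Theorem \ref{main}.

For Theorem \ref{ell} take $r=s=2$. By \S\ref{sub} we may assume that $P_2$ has rank $2$. The first inequality of \eqref{key} and Proposition C give
$$\eps^2\gg\frac{h(E)}{\lambda_2\cdots\lambda_g}\ge\frac{h(E)}{(\deg C)^{g-1}}.\qedhere$$
\end{proof}

\section{PART I: The Slopes of the conormal Bundle}

\begin{proof}[Proof of Proposition A]
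For $n$ sufficiently divisible, $nL_0$ is the class of a line bundle $\mathcal L$. It has degree $ng$ on $X$, and $h^0(A,\mathcal L)=n^g(L_0^g)/g!$.

A non-zero section of $\mathcal L$ has multiplicity at most $ng^2$ at any point $a\in A$. To see this, pull it back by $X^g\to A$, $(x_i)\mapsto a+\sum(x_i-o)$. This map is surjective because $C$ is transverse. We obtain a non-zero section of a bundle of degree $ng$ on each factor. Divide by the highest possible power of the equation of $x_1=o$, restrict to $x_1=o$, and repeat. This shows that the Taylor series at $(o,\dots,o)$ contains a monomial of degree at most $ng$ in each variable.

Filter $H^0(A,\mathcal L)$ by the generic multiplicity $j$ along $C$. A section of generic multiplicity $j$ has multiplicity at least $j$ at every point of $C$. So its $j$-th jet is a non-zero section of $\mathcal L\otimes S^j\Omega$ on $X$. This section lies in the subbundle $\mathcal L\otimes S^j\mathcal N$ generically, hence everywhere. Thus
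$$h^0(A,\mathcal L)\le\sum_{j\le ng^2}h^0(X,\mathcal L\otimes S^j\mathcal N).$$

In characteristic zero, symmetric powers and tensor products of semistable bundles are semistable. So $\mathcal L\otimes S^j\mathcal N$ has a filtration with semistable quotients. Their slopes, repeated according to rank, are the numbers $ng-\sum a_im_i$ with $a\in\Z_{\ge0}^{g-1}$ and $\sum a_i=j$.

A semistable bundle of negative slope has no sections. Twisting down by points, one of slope at most $ng$ has $h^0$ at most $ng+1$ times its rank. So only those $a$ with $a_i(1+m_i)\le2ng^2$ for all $i$ contribute, and
$$\frac{n^g(L_0^g)}{g!}\le(ng+1)\prod_{i=1}^{g-1}\Bigl(1+\frac{2ng^2}{1+m_i}\Bigr).$$
Divide by $n^g$ and let $n\to\infty$.
\end{proof}

\section{PART II: The Hodge Index Theorem and the Height of a Projector}\label{hodge}

Let $P$ be a projector of rank $s\ge2$, and let $v$ be an archimedean place. Let $\omega_1,\dots,\omega_s$ be the forms that occur in \eqref{form} for $P$. On the Riemann surface $X_v$ define a probability measure $\mu$ and a matrix function $\Xi$ by
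\begin{equation}\label{Xi}
c_1(P)=s\mu,\qquad\Bigl(\frac i2\,\omega_j\wedge\ov\omega_k\Bigr)_{j,k}=s\,\Xi\,\mu .
\end{equation}
At almost every point, $\Xi$ is the orthogonal projection of $\C^s$ onto the line $(\omega_1:\dots:\omega_s)$. Put $\Xi_0=\Xi-\frac1s\mathbf 1$. Orthonormality gives $\int\Xi_0\,\mu=0$.

\begin{lem}\label{test}
For each archimedean $v$, let $\Phi_v$ be a continuous function on $X_v$ whose values are hermitian $s\times s$ matrices with $0\le\Phi_v\le\mathbf 1$. Suppose that its Dirichlet integral is at most $\mathcal E_v$, and that $|\int\tr(\Phi_v\Xi_0)\mu|\ge1/(2g)$. Then
$$e(P)\gg\sum_{v\mid\infty}n_v/\mathcal E_v .$$
\end{lem}

\begin{proof}
By approximation we may treat $\Phi_v$ as smooth. Fix $\gamma\in A(\Qb)$. On $X\times X$, let $\ov H=p_1^*\ov P_\gamma+p_2^*\ov P_\gamma$, and let $\ov G$ be the pull-back of the canonically metrized $P$ by $x-x'$. By the parallelogram law, $2\ov H-\ov G$ is the pull-back by $x+x'-2\gamma$, so it is nef.

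A prime refers to the second factor. Direct computation gives
$$c_1(\ov H)c_1(\ov G)=2s^2\mu\mu',\qquad c_1(\ov G)^2=2s^2\bigl(1-\tr(\Xi\Xi')\bigr)\mu\mu' .$$
Thus $G^2=2s(s-1)>0$. Put $t=s/(s-1)$ and $\ov{\mathcal M}=\ov H-t\ov G$. Then
$$c_1(\ov{\mathcal M})c_1(\ov G)=2s^2t\,\tr(\Xi_0\Xi_0')\,\mu\mu',$$
so $\mathcal M\cdot G=0$. By nefness,
\begin{equation}\label{nef}
-\ov{\mathcal M}^2\ov G\le2t\,\ov H\,\ov G^2\le16\,\ov H^3=96s\,\ov P_\gamma^2 .
\end{equation}

Let $u_v=\tr(\Phi_v\Phi_v')$, and multiply the metric of $\ov{\mathcal M}$ at $v$ by $e^{-\tau_vu_v}$. The Hodge index theorem gives
\begin{equation}\label{hi}
-\ov{\mathcal M}^2\ov G\ge\sum_{v\mid\infty}n_v\Bigl(2\tau_v\int u_v\,c_1(\ov{\mathcal M})c_1(\ov G)-\tau_v^2\int du_v\wedge d^cu_v\wedge c_1(\ov G)\Bigr).
\end{equation}
Strictly speaking, we apply it to rational ample classes tending to $P$, with $t$ determined by $\mathcal M\cdot G=0$, and pass to the limit.

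Expand matrices in an orthonormal basis of the $s^2$-dimensional space of hermitian matrices. Then
$$\iint u_v\tr(\Xi_0\Xi_0')\mu\mu'=\sum_{a,b}\Bigl(\int\Phi_{v,a}\,\Xi_{0,b}\,\mu\Bigr)^2\ge\frac1{s^2}\Bigl(\int\tr(\Phi_v\Xi_0)\mu\Bigr)^2\gg1 .$$
Since $c_1(\ov G)\le2c_1(\ov H)$ and $\Phi_v$ is bounded, the last integral in \eqref{hi} is $\ll\mathcal E_v$. Take for $\tau_v$ a small constant times $1/\mathcal E_v$, and use \eqref{nef}. The resulting bound does not depend on $\gamma$, and it does not change when $K$ is enlarged.
\end{proof}

\begin{proof}[Proof of Proposition B]
Let $\mathcal F$ be the first step of the Harder--Narasimhan filtration of $\mathcal N$ of rank at least $g-s+1$. Then $\deg\mathcal F\ge-g\,m_{g-s+1}$.

At an archimedean place, let $\Omega_P$ be the span of $\omega_1,\dots,\omega_s$. Let $F$ be the kernel of $\mathcal F\to(\Omega_\C/\Omega_P)\otimes\cO_X$. It is a subbundle of $\Omega_P\otimes\cO_X$ of rank at least $1$. The quotient $\mathcal F/F$ embeds in a trivial bundle, so $\deg F\ge\deg\mathcal F$.

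A fibre of $F$ consists of vectors $c\in\C^s$ such that $\sum c_j\omega_j$ vanishes at that point of $X_v$. Let $\Phi_v$ be the orthogonal projection onto the complex conjugate of the fibre. Then $\Phi_v\Xi=0$, and so
$$\tr(\Phi_v\Xi_0)=-\mathrm{rk}(F)/s\le-1/g .$$
The bundle $F$ is a holomorphic map from $X_v$ to a Grassmannian. The energy of such a map is a constant times its degree. Hence the Dirichlet integral of $\Phi_v$ is $\ll-\deg F\ll m_{g-s+1}$. Now apply Lemma \ref{test}.
\end{proof}

\section{PART III: The Height of the elliptic Curve}

\subsection{The local setting}
Let $v$ be archimedean, or finite with $|j_E|_v>1$. Write $E=\mathbb G_m/q^{\Z}$ over $\C_v$, with $|q|_v$ minimal, and put $\ell=\ell_v=-\log|q|_v$. At a finite place $\ell=\log|j_E|_v$. At an archimedean place $\ell\gg\max(1,\log|j_E|_v)$. Therefore
\begin{equation}\label{suml}
\sum_vn_v\ell_v\gg h(E).
\end{equation}

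We treat both kinds of places together. Let $X_v$ be the Riemann surface or the Berkovich curve. \emph{Functions} on $X_v$ are real and continuous, with finite Dirichlet integral.
\begin{itemize}
\item For $v$ archimedean, put $\D\varphi=2\partial\varphi$. For $(1,0)$-forms, $\alpha\ov\beta$ denotes the measure $\frac i{4\pi}\alpha\wedge\ov\beta$.
\item For $v$ finite, functions must factor through some skeleton, and $\D\varphi$ is the derivative along edges. For two such derivatives, $\alpha\ov\beta$ is their product times the length measure.
\end{itemize}
At finite places we use the standard facts on curvature measures from \cite{Z1,CL}. We also use that a finite morphism of curves induces a finite harmonic morphism of suitable skeleta \cite{ABBR}.

A morphism $f:X\to E$ gives a harmonic map $\log|f|_v:X_v\to\R/\ell\Z$. Put $\omega_f=\D\log|f|_v$. Harmonicity means that
\begin{equation}\label{stokes}
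\int\D\varphi\;\ov\omega_f=0\quad\text{for every function }\varphi .
\end{equation}
The curvature of $f^*\cO(0)$ with its canonical metric is $\ell^{-1}|\omega_f|^2$. In particular $\int|\omega_f|^2=\ell\deg f$.

A \emph{partition} is a finite family of functions $\chi_a\ge0$ with $\sum\chi_a^2=1$. Its \emph{energy} is $\sum\int|\D\chi_a|^2$. Given two forms $\alpha,\beta$, put
$$T(\psi)=\int\psi^2\begin{pmatrix}|\alpha|^2&\alpha\ov\beta\\ \beta\ov\alpha&|\beta|^2\end{pmatrix}.$$
The \emph{defect} of a family $(\psi_a)$ is $\sum\sqrt{\det T(\psi_a)}$. A small defect means that $(\alpha:\beta)$ is almost constant on most pieces.

To \emph{refine} $\psi$ is to replace it by the $\psi\chi_a$, where $\sum\chi_a^2=1$ on the support of $\psi$. This adds $\sum\int\psi^2|\D\chi_a|^2$ to the energy. It does not increase the defect, because $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices.

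A \emph{standard partition of scale $b$} of a circle has supports of length between $b$ and $2b$, bounded overlap, and derivatives $\ll1/b$. We use the same term for the analogous partitions of the line, the plane or a flat cylinder, supported in balls of radius $b$.

\subsection{A partition with small defect}

\begin{lem}\label{part}
Let $f,f':X\to E$ have degrees $1\le d\le d'$. Put $\alpha=\omega_f/\sqrt d$ and $\beta=\omega_{f'}/\sqrt{d'}$. Suppose that $f$ factors through a map $\pi:X\to Y$ of degree $k$, where $Y$ is smooth of genus $g_Y$. For every $M$ larger than an absolute constant, there is a partition of $X_v$ with
$$\text{energy}\ll M^{12}k^2g_Y\,d'/\ell,\qquad\text{defect}\ll\ell/M .$$
\end{lem}

\begin{proof}
Both $|\alpha|^2$ and $|\beta|^2$ have mass $\ell$. Call a subfamily of a partition \emph{negligible} if $\sum\int\psi_a^2|\alpha|^2\ll\ell/M^2$. By Cauchy--Schwarz, its defect is then $\ll\ell/M$.

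Put $x=d^{-1/2}\log|f|_v$ and $y=d'^{-1/2}\log|f'|_v$. The pair $(x,y)$ maps $X_v$ to a real torus $\mathbb T$ with sides $l=\ell/\sqrt d$ and $l'=\ell/\sqrt{d'}\le l$. Set
$$\delta=\frac{l'}{M^6k\sqrt{g_Y}} .$$
The required energy bound is $\ll\ell/\delta^2$.

\medskip\noindent\textbf{Step 1: the flat geometry of $Y$.}
The form $\alpha$ descends to $Y$, where it defines a measure $\vol=|\alpha|^2$.

If $v$ is archimedean, give $Y_v$ the flat metric $|\alpha|$. Let $Z$ consist of the zeros of $\alpha$ and one more point, and put $z=\pi$.

If $v$ is finite, replace $Y_v$ by a skeleton with $O(g_Y)$ edges. Let $Z$ be its vertex set, and let $z$ be $\pi$ followed by the retraction. The map $x$ factors through this skeleton and is affine on each edge. We measure lengths by $|dx|$.

In both cases let $\rho$ be the distance to $Z$. We need two facts.
\begin{itemize}
\item[(a)] Up to a null set, $\{\rho\le R\}$ is a disjoint union of $O(g_Y)$ convex subsets of the plane or the line, each of diameter at most $2R$.
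\item[(b)] A ball with centre $z_0$ and radius at most $\rho(z_0)/10$ is identified, by a primitive of $\alpha$, with a ball in the line, the plane or a flat cylinder. There $\vol$ is a Haar measure. After cutting the cylinder, the ball is convex.
\end{itemize}
On a graph both are clear. On a surface, the Voronoi decomposition for $Z$ has $O(g_Y)$ edges by Euler's formula; see \cite[\S4]{MS}. Joining each edge to the adjacent centres gives $O(g_Y)$ Euclidean triangles, on each of which $\rho$ is the distance to a vertex. This gives (a). In (b), either the ball is an embedded disc, or a closed geodesic of length at most $\rho(z_0)/5$ passes through $z_0$. The cylinder of the shortest such geodesic extends on both sides until it meets $Z$, so it contains the ball.

For a set $Q$ in $Y_v$ and a short interval $I$ of the $y$-circle, let $\mathsf a(Q\times I)$ and $\mathsf b(Q\times I)$ be the masses of $|\alpha|^2$ and $|\beta|^2$ on $\{z\in Q,\ y\in I\}$. Let $\zeta_I$ be $1$ on $I$, $0$ outside the concentric interval $3I$, and linear in between. Counting points with multiplicity, define
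$$n_I(z)=\sum_{\pi(\xi)=z}\zeta_I(y(\xi))^2 .$$
Change of variables and Cauchy--Schwarz give
\begin{equation}\label{nI}
\mathsf a(Q\times I)\le\int_Qn_I,\qquad\int_Q|\nabla\sqrt{n_I}|^2\le|I|^{-2}\,\mathsf b(Q\times3I).
\end{equation}
Suppose that $Q$ is convex of diameter $\ll|I|/M$. The Poincar\'e inequality for convex sets \cite{PW} gives
\begin{equation}\label{poin}
\int_Q\bigl(\sqrt{n_I}-\mathrm{mean}_Q\sqrt{n_I}\bigr)^2\ll M^{-2}\,\mathsf b(Q\times3I).
\end{equation}
Call $Q\times I$ \emph{occupied} if $\mathsf a(Q\times3I)\ge\frac12\vol Q$. If it is not, then half of $Q$ has no preimage with $y\in3I$, and $n_I$ vanishes there. So \eqref{poin} yields
\begin{equation}\label{empty}
\mathsf a(Q\times I)\ll M^{-2}\,\mathsf b(Q\times3I)\quad\text{if $Q\times I$ is not occupied}.
\end{equation}

\medskip\noindent\textbf{Step 2: an identity.}
On $X_v\times X_v$, primes on forms and functions refer to the second factor. Put $W=\alpha\beta'-\beta\alpha'$. Then
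\begin{equation}\label{gram}
2\det T(\psi)=\iint\psi^2\psi'^2|W|^2 .
\end{equation}
Let $\psi$ be supported above a ball as in (b) and an interval of the $y$-circle. Let $\kappa$ be a smooth function of $z-z'$, and $F$ a smooth function of $y-y'$ with derivative $\dot F$. Put $G=\psi^2\psi'^2\kappa F$. Applying \eqref{stokes} in each variable gives $\iint(\D G\,\alpha'+\alpha\,\D'G)\ov W=0$. The two terms containing derivatives of $\kappa$ cancel. What remains is
\begin{equation}\label{bez}
\iint\psi^2\psi'^2\kappa\dot F\,|W|^2=\iint\kappa F\bigl(\D(\psi^2)\,\psi'^2\alpha'+\psi^2\alpha\,\D'(\psi'^2)\bigr)\ov W .
\end{equation}

The same computation works for $\psi=1$, with $\kappa$ a periodic function of $x-x'$ and $F$ periodic. The right side is then zero. So the image of $|W|^2$ under $(x-x',y-y')$ is invariant under translations in $y$, and by symmetry also in $x$. It is thus a Haar measure on $\mathbb T$, of mass at most $2\ell^2$.

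Let $(\varphi_c)$ be the product of standard partitions of scale $\delta$ in $x$ and in $y$. We call its members \emph{squares}. Its energy is $\ll\ell/\delta^2$, and \eqref{gram} gives
$$\sum_c\det T(\varphi_c)\ll\frac{\ell^2\delta^2}{ll'}\le\frac{\ell^2}{M^{12}k^2g_Y}.$$
By Cauchy--Schwarz,
\begin{equation}\label{few}
\text{any }O(M^{10}k^2g_Y)\text{ squares have total defect }\ll\ell/M .
\end{equation}

\medskip\noindent\textbf{Step 3: the neighbourhood of $Z$ and the heavy boxes.}
Put $R_1=M^4k\delta$. Cover $\{\rho\ge10^4\delta\}$ by balls $U$ centred in this set, of radius
$$R_U=10^{-3}\min(\rho(\text{centre}),R_1)\ge10\delta,$$
such that the balls $\frac15U$ are disjoint. By (b), the balls $10U$ have bounded overlap. By (a), for $R\le10^{-4}R_1$ only $O(g_Y)$ of the $U$ have radius in $[R,2R]$.

Take a partition of $Y_v$ formed by a function $\chi_0$ supported in $\{\rho\le2\cdot10^4\delta\}$ and by functions $\chi_U$ supported in $2U$, with gradients $\ll1/\delta$ and $\ll1/R_U$. Pull it back by $z$. Refine each $\chi_U$ by a standard partition of scale $MR_U$ in $y$, with supports $J$. Call the resulting functions $\chi_{U,J}$, and put $\mathfrak m(U,J)=(\mathsf a+\mathsf b)(10U\times9J)$. Then
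\begin{equation}\label{mass}
\sum_{U,J}\mathfrak m(U,J)\ll\ell,\qquad\int|\D\chi_{U,J}|^2\ll\mathfrak m(U,J)/R_U^2 .
\end{equation}

Put $N_U=R_U/(M^3\delta)$. Call the box $(U,J)$ \emph{heavy} if the mean of $n_J$ on $2U$ exceeds $N_U/4$, and \emph{light} otherwise. Since $\sum_Jn_J\ll k$, each $U$ has $\ll k/N_U$ heavy boxes. In particular heavy boxes have $R_U\ll M^3k\delta$, which is below $10^{-4}R_1$ for large $M$. Mark the squares whose support meets that of a heavy $\chi_{U,J}$. Summing over dyadic radii, their number is
$$\ll\sum_{R\ll M^3k\delta}g_Y\cdot\frac{kM^3\delta}R\cdot M\Bigl(\frac R\delta\Bigr)^2\ll M^7k^2g_Y .$$

Next cut $\{\rho\le2\cdot10^4\delta\}$ into convex sets $Q$ as in (a). Let $I$ run over the supports of a standard partition of scale $M\delta$ in $y$. For each $Q$, only $O(k)$ of the $Q\times I$ are occupied. Mark also the $O(Mkg_Y)$ squares which meet an occupied $Q\times I$.

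We obtain the final partition by refining the light boxes as in Step 4, and then refining everything by the squares. The members coming from marked squares have defect $\ll\ell/M$ by \eqref{few}. For unmarked $c$, the products $\chi_{U,J}\varphi_c$ with $(U,J)$ heavy vanish, and the $\chi_0\varphi_c$ form a negligible family by \eqref{empty}. Only the light boxes remain.

\medskip\noindent\textbf{Step 4: the light boxes.}
Fix a light box. Write $\chi,R,N,n,\mathfrak m$ for $\chi_{U,J}$, $R_U$, $N_U$, $n_J$, $\mathfrak m(U,J)$. Let
$$\vartheta=\tfrac\pi2\min\bigl(1,\max(0,\sqrt{n/N}-1)\bigr),$$
and refine $\chi$ into $\psi=\chi\cos\vartheta$ and $\tilde\psi=\chi\sin\vartheta$. By \eqref{nI}, the added energy is at most
$$\int_{2U}n|\nabla\vartheta|^2\ll\int_{2U}|\nabla\sqrt n|^2\ll\mathfrak m/R^2 .$$
In particular $\int|\D\psi|^2\ll\mathfrak m/R^2$.

On the support of $\tilde\psi$ we have $\sqrt n\ge\sqrt N$, which is at least twice the mean of $\sqrt n$ on $2U$. So \eqref{poin} gives $\int\tilde\psi^2|\alpha|^2\ll\mathfrak m/M^2$. By \eqref{mass}, the $\tilde\psi$ form a negligible family.

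Refine $\psi$ by standard partitions of scale $\delta$ in $z$ and of scale $M\delta$ in $y$. This adds energy $\ll\mathfrak m/\delta^2$. We get functions $\psi_a$ supported in cells $Q\times I$, and the sets $Q\times3I$ lie in $10U\times9J$ with bounded overlap. By \eqref{empty} and \eqref{mass}, the unoccupied cells of all light boxes form a negligible family. Let $w$ be the volume of a ball of radius $\delta$ in $10U$. Our box has $\ll\mathfrak m/w$ occupied cells.

In \eqref{bez}, take $0\le\kappa\le1$ equal to $1$ for $|z-z'|\le2\delta$ and to $0$ for $|z-z'|\ge3\delta$. Take $F$ non-decreasing, with $\dot F=1$ on $[-2M\delta,2M\delta]$ and $|F|\le3M\delta$. On the support of $\psi$ we have $n\le4N$. Hence
$$\int\kappa\,\psi'^2|\alpha'|^2\ll Nw$$
for each value of the first variable, and the same holds with the variables exchanged. Now \eqref{gram}, \eqref{bez} and Cauchy--Schwarz give
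\begin{align*}
\sum_a\det T(\psi_a)&\ll M\delta\Bigl(Nw\int|\D\psi|^2\Bigr)^{1/2}\Bigl(\iint\kappa\psi^2\psi'^2|W|^2\Bigr)^{1/2}\\
&\ll M\delta\Bigl(\frac{Nw\,\mathfrak m}{R^2}\Bigr)^{1/2}(Nw\,\mathfrak m)^{1/2}=\frac{w\,\mathfrak m}{M^2}.
\end{align*}
So the occupied cells have defect $\ll(\mathfrak m/w)^{1/2}(w\mathfrak m/M^2)^{1/2}=\mathfrak m/M$.

Summing over the boxes with \eqref{mass}, the total defect is $\ll\ell/M$ and the total energy is $\ll\ell/\delta^2$.
\end{proof}

\subsection{The proof of Proposition C}
Write $P=L_{u_1}+L_{u_2}$, with $u_1,u_2\in\R^g$ orthonormal for $\deg$. Put $\Delta=\lambda_1\cdots\lambda_g$; this is the determinant of $\deg$ on $\Z^g$.

Let $f_1,\dots,f_g$ be a Minkowski reduced basis of $\Z^g$ for $\deg$, with degrees $1\le d_1\le\dots\le d_g$. Then $d_1\cdots d_g\ll\Delta$, and $u_1,u_2$ have coordinates $\ll1$ in the basis $f_i/\sqrt{d_i}$.

Fix $i<j$. Let $Y$ be the normalization of the image of $(f_1,f_i):X\to E^2$, and let $k\le d_1$ be the degree of $X\to Y$. The image has bidegree $(d_1/k,d_i/k)$, so its self-intersection is at most $2d_1d_i/k^2$. By adjunction $g_Y\le1+d_1d_i/k^2$. Therefore
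$$k^2g_Y\,d_j\le2d_1d_id_j\le2d_1d_{g-1}d_g\ll\Delta .$$
The last inequality is where $g\ge3$ is used.

At each place $v$, apply Lemma \ref{part} to every pair $(f_i,f_j)$, and take the product $(\chi_a)$ of these partitions. The form $W$ of the pair $(\omega_{u_1},\omega_{u_2})$ is a linear combination, with coefficients $\ll1$, of the forms $W$ of these normalized pairs. By \eqref{gram}, the matrices $T_a=T(\chi_a)$ of $(\omega_{u_1},\omega_{u_2})$ also satisfy $\sum\sqrt{\det T_a}\ll\ell/M$. So we can fix $M=M(g)$ such that
$$\sum\sqrt{\det T_a}\le\ell/2,\qquad\sum\int|\D\chi_a|^2\ll\Delta/\ell .$$

Let $\Pi_a$ be the orthogonal projection onto an eigenvector for the larger eigenvalue of $T_a$, taken real if $v$ is finite. Put $\Phi_v=\sum\chi_a^2\Pi_a$. Then $0\le\Phi_v\le\mathbf 1$, and the Dirichlet integral of $\Phi_v$ is $\ll\Delta/\ell$.

Define $\mu$ and $\Xi$ by $\ell^{-1}(\omega_{u_i}\ov\omega_{u_j})_{i,j}=2\,\Xi\,\mu$ and $\tr\Xi=1$. This agrees with \eqref{Xi} when $v$ is archimedean. Since $\sum\tr T_a=2\ell$,
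\begin{equation}\label{corr}
\int\tr(\Phi_v\Xi_0)\mu\ge\frac1{2\ell}\sum_a\Bigl(\frac12\tr T_a-\sqrt{\det T_a}\Bigr)\ge\frac14 .
\end{equation}
Lemma \ref{test} now gives $e(P)\gg\Delta^{-1}\sum_{v\mid\infty}n_v\ell_v$.

For the finite places we work on $X$ itself. Fix $\gamma$, put $u_\pm=(u_1\pm u_2)/\sqrt2$, and let
$$\ov{\mathcal M}_1=\ov{(L_{u_1})}_\gamma-\ov{(L_{u_2})}_\gamma,\qquad\ov{\mathcal M}_2=\ov{(L_{u_+})}_\gamma-\ov{(L_{u_-})}_\gamma .$$
Each has degree zero and is a difference of two nef bundles with sum $\ov P_\gamma$. Hence $-\ov{\mathcal M}_i^2\le\ov P_\gamma^2$. At a finite place $\Xi$ is real, so
$$\tr(\Phi_v\Xi_0)\mu=\varphi_{1,v}\,c_1(\ov{\mathcal M}_1)+\varphi_{2,v}\,c_1(\ov{\mathcal M}_2),$$
where $\varphi_{1,v}=\frac14(\Phi_{v,11}-\Phi_{v,22})$ and $\varphi_{2,v}=\frac12\Phi_{v,12}$.

Multiply the metric of $\ov{\mathcal M}_i$ at $v$ by $e^{-\tau_v\varphi_{i,v}}$, and apply the Hodge index theorem. To do so, approximate the classes by rational ones of degree zero, and the functions by piecewise affine ones defined over a finite extension of $K$. With \eqref{corr} we obtain
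$$2\ov P_\gamma^2\ge\sum_{v\nmid\infty}n_v\Bigl(\frac{\tau_v}2-\tau_v^2\sum_{i=1}^2\int|\D\varphi_{i,v}|^2\Bigr).$$
Taking for $\tau_v$ a small constant times $\ell_v/\Delta$ gives $e(P)\gg\Delta^{-1}\sum_{v\nmid\infty}n_v\ell_v$. The two bounds and \eqref{suml} prove Proposition C.\qed

\section{Optimality: the Proof of Theorem \ref{opt}}

We start from a curve of small degree and height. Take a Legendre model of $E$, with abscissa $\xi$ and parameter $\lambda$, so that $h(\lambda)\ll h(E)$. Choose integers $b_1,\dots,b_g$ with $|b_i|\ll1$ such that the sets $\{0,1,\lambda\}-b_i$ are disjoint. Let $C_0\subset E^g$ be the closure of the curve
$$\xi(x_1)-b_1=\dots=\xi(x_g)-b_g .$$
It is an irreducible $(\Z/2)^g$-cover of the line, and $\deg C_0\ll1$. It is stable under each sign change $x_i\mapsto-x_i$. So no non-zero homomorphism $E^g\to E$ is constant on $C_0$, and $C_0$ is transverse.

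By the duplication formula, the points above roots of unity have height $\ll h(E)$. So $\ov L^2\ll h(E)$ on $C_0$, by \eqref{zh} with $\gamma=0$. By Proposition A and \eqref{det}, the eigenvalues of $L$ for $C_0$ are $\gg1$.

Put $\theta=\frac{g-r+1}{r-1}$ and fix a totally real field of degree $g$. By Dirichlet's unit theorem, for each $t\ge1$ it contains a unit with $g-r+1$ conjugates of size $\asymp t$ and $r-1$ conjugates of size $\asymp t^{-\theta}$. Let $T\in\mathrm{GL}_g(\Z)$ be its matrix in a fixed integral basis. The eigenvectors of $T$ do not depend on $t$. The curve $C=T(C_0)$ is transverse, of degree $\ll t^2$. Choose $t^2\asymp D$ with $\deg C\le D$.

There is a subspace of $\R^g$ of dimension $r-1$ on which $|uT|\ll t^{-\theta}|u|$. By density we may take it rational. Add to it an orthogonal rational vector $u_0\ne0$, and let $B$ be the corresponding abelian subvariety of codimension $r$. Put $L'=L_{u_0T}/|u_0T|^2$. For a large integer $a$ and all $x$,
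$$\hh_{L_B}(Tx)\ll t^{-2\theta}\,\hh_{L+aL'}(x).$$
On $C_0$ we have $L'\le L$ and $\tr L'\gg1$. Also $\ov{L'}^2=0$, because $L'$ comes from $E$. By \eqref{zh},
$$\ess(\ov L+a\ov{L'})\le\frac{(1+2a)\,\ov L^2}{a\tr L'}\ll h(E).$$
So infinitely many points of $C$ satisfy $\hh_{L_B}\ll h(E)D^{-\theta}$. This is the first assertion.

For the second, fix $E_0$ without C.M. and a transverse curve $C_0\subset E_0^g$. Let $E\to E_0$ be an isogeny of degree $n$, and let $C$ be a component of the preimage of $C_0$. Then $\deg C\le n^{g-1}\deg C_0$ and $\eps_g(C,0)^2=\eps_g(C_0,0)^2/n$. So $\eps_g(C,0)^2(\deg C)^{1/(g-1)}$ stays bounded, whereas $h(E)$ is unbounded in the isogeny class \cite{SU}. For $g=2$ this contradicts the bound of Theorem \ref{ell}.\qed

\section{Weak-transverse Curves: the Proof of Theorem \ref{weak}}

Use \eqref{big} for points of large height and Theorem \ref{main} for the others. We obtain an effective $c>0$ such that, for every $\Gamma$ of finite rank,
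\begin{equation}\label{all}
\dist_2(x,\Gamma)\ge c\,(1+\|x\|)\quad\text{for all but finitely many }x\in C .
\end{equation}
Take $\Gamma=\Gamma_p^g$, where $\Gamma_p$ is the division group of the $\mathrm{End}(E)$-module generated by the $p_i$. Put $\delta=\delta(p)$.

Suppose that $(x,p)$ is within $\eps\le\delta/2$ of a subgroup of codimension at least $2$. Then there is a rational plane in $\K^g\times\K^s$ whose unit vectors $(u,w)$ satisfy $\|u(x)+w(p)\|\le\eps$. For such a vector,
$$\delta(1-|u|)\le\|w(p)\|\le\eps+|u|\,\|x\|,\qquad\text{so}\qquad|u|\ge\frac{\delta}{2(\delta+\|x\|)} .$$
Hence the plane projects isomorphically onto a rational plane in $\K^g$. Choose $\gamma\in\Gamma$ with $u(\gamma)=-w(p)$, up to torsion, for all $(u,w)$ in the plane. Then
$$\dist_2(x,\Gamma)\le2\sqrt2\,\eps\,(1+\|x\|/\delta).$$
For $\eps<\frac c3\min(1,\delta)$, inequality \eqref{all} leaves only finitely many $x$. This is the lower bound.

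The subgroups $B\times E^s$ show that $\eps_2(C\times p,0)\le\eps_2(C,0)\le\ess(\ov L)^{1/2}$. Finally, take a rational $w\neq0$ with $\|w(p)\|/|w|$ close to $\delta$. The infinitely many points $(x,p)$ with $x_1$ torsion are at distance $\|w(p)\|/|w|$ from the subgroup $\{x_1=0\}\times\ker w$, which has codimension $2$. So $\eps_2(C\times p,0)\le\delta$.\qed

\section{Final Remarks}

\subsection{Effectiveness}
All the radii above are effective. The argument does not determine the finite sets themselves, because Vojta's theorem gives no bound for the exceptional points of Lemma \ref{trace}.

\subsection{The remaining cases of the factor $h(E)$}
For every $E$ and all $2\le r\le g$, Theorems \ref{main} and \ref{opt} give the exact exponent of $\deg C$. Their bounds differ by the factor $h(E)$. Theorem \ref{ell} shows that this factor belongs in the lower bound when $r=2<g$ and $E$ has no C.M. The isogeny example shows that it does not when $r=g$.

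We have not decided the case $2<r<g$, nor the C.M. case. For a C.M. curve, the product of the degrees of a reduced basis is no longer controlled by $\Delta$ alone, since the discriminant of $\mathrm{End}(E)$ enters.

\begin{thebibliography}{99}
\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).
\bibitem{BMZ} E. Bombieri, D. Masser, U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), 1119--1140.
\bibitem{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).
\bibitem{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. reine angew. Math. 595 (2006).
\bibitem{DP} S. David, P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des puissances des courbes elliptiques}, Int. Math. Res. Pap. (2007).
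\bibitem{DM} L. DeMarco, N. M. Mavraki, \emph{Elliptic surfaces and intersections of adelic $\R$-divisors}, J. Eur. Math. Soc. 26 (2024).
\bibitem{Fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984).
\bibitem{Ga} A. Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. 85 (2010).
\bibitem{Ge} T. Ge, \emph{Uniform Mordell--Lang plus Bogomolov}, arXiv:2202.02497.
\bibitem{HP} P. Habegger, J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{MS} H. Masur, J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).
\bibitem{Mu} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965), 1007--1016.
\bibitem{Op} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint (2026), github.com/openai/math.
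\bibitem{PW} L. Payne, H. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960).
\bibitem{Po} B. Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math. 137 (1999).
\bibitem{Re} G. R\'emond, \emph{Intersection de sous-groupes et de sous-vari\'et\'es II}, J. Inst. Math. Jussieu 6 (2007), 317--348.
\bibitem{RV} G. R\'emond, E. Viada, \emph{Probl\`eme de Mordell--Lang modulo certaines sous-vari\'et\'es ab\'eliennes}, Int. Math. Res. Not. (2003), 1915--1931.
\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{SU} L. Szpiro, E. Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\Qb$-isog\'enie de courbe elliptique}, Duke Math. J. 97 (1999).
\bibitem{U} E. Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. 147 (1998).
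\bibitem{V} E. Viada, \emph{The intersection of a curve with a union of translated codimension $2$ subgroups in a power of an elliptic curve}, Algebra Number Theory 2 (2008); arXiv:0711.3537.
\bibitem{V2} E. Viada, \emph{Lower bounds for the normalized height and non-dense subsets of subvarieties of abelian varieties}, Int. J. Number Theory 6 (2010).
\bibitem{Vo} P. Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. 5 (1992), 763--804.
\bibitem{W1} R. Wilms, \emph{On arithmetic intersection numbers on self-products of curves}, arXiv:1903.12159.
\bibitem{W2} R. Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}, arXiv:2609.35736.
\bibitem{YZ} X. Yuan, S. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017); numbering of arXiv:1304.3538.
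\bibitem{Z1} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.
\bibitem{Z2} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).
\bibitem{Z4} S. Zhang, \emph{Distribution of almost division points}, Duke Math. J. 103 (2000).
\bibitem{Z3} S. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).
\end{thebibliography}

\end{document}
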